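\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Flt}{\operatorname{Flt}}
\newcommand{\wid}{\operatorname{wd}}
\newcommand{\vol}{\operatorname{vol}}

\title{Short $n$-zero-free sequences and lattice-free polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sequence in an abelian group of order $n$ is $n$-zero-free if no $n$ of its terms add up to zero. Savchev and Chen described such sequences of length $n+k$ in cyclic groups for $k>n/2-1$. Here the structure is found, up to few exceptional terms, in every finite abelian group and for all $k\ge C\log^3n$. For each $d\ge1$, once $O(d^3n^{1/(d+1)})$ terms are set aside, the subsequence sums are governed by the lattice points of a polytope of dimension at most $d$. For an $n$-zero-free sequence the polytope misses a lattice coset, and a nontrivial character confines the $n$-term sums of the remaining terms to an interval shorter than Khinchine's flatness constant $\Flt(d)$. In every large cyclic group the exponent $1/(d+1)$ is best possible, and so is $\Flt(d)$ for $d\ge2$. For $k$ superpolylogarithmic and subpolynomial in $n$, the optimal length of the interval is $(2+o(1))\log n/\log k$. Applications to incomplete sequences and additive bases are included.
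\end{abstract}

\section{Introduction}

By the theorem of Erd\H os, Ginzburg and Ziv \cite{EGZ}, among any $2n-1$ elements of an abelian group of order $n$ there are $n$ with sum zero. The inverse problem is to describe the shorter sequences that avoid such a sum. This article gives a description, up to a small number of exceptional terms, for all finite abelian groups and all lengths exceeding $n$ by at least a constant multiple of $\log^3n$.

Throughout, $G$ is an abelian group of order $n\ge2$, and $\log$ is the logarithm to base $2$. The terms of a sequence are distinguished by their positions. We write $|\gamma|$ for the length of a sequence $\gamma$, $\sigma(\gamma)$ for its sum, and $\Sigma_\ell(\gamma)$ for the set of sums of its $\ell$-term subsequences. The sequence is \emph{$n$-zero-free} if $0\notin\Sigma_n(\gamma)$. Its length will be written as $n+k$, so that $k\le n-2$.

In the cyclic group $\Z_n$, the case $k=n-2$ is due to Peterson and Yuster \cite{PY} and to Bialostocki and Dierker \cite{BD}. Savchev and Chen \cite{SC} settled all $k>n/2-1$. Their theorem amounts to the following: after an affine change of variable, the terms can be represented by integers whose $n$-term sums all lie strictly between $0$ and $n$. They also showed that their description fails just below this range. Gao, Li, Yuan and Zhuang \cite{GLYZ} obtained structural information for $k\ge n/p+p-2$, where $p$ is the least prime factor of $n$. For prime $n$, Nguyen and Vu \cite{NV} proved an approximate description by a short interval, with $O(n^{12/13}\log^2n)$ exceptional terms.

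No description by a single short interval can hold when $k$ is much smaller than $\sqrt n$, because configurations of higher dimension appear. Such changes of dimension were found for sumsets by Szemer\'edi and Vu \cite{SV}. Related structure theorems are due to Tao and Vu \cite{TV}, to Conlon, Fox and Pham \cite{CFP}, and to Chen, Hu, Mao and Zhang \cite{CHMZ}. They locate the sums up to a dilation or a boundary layer. Hollow polytopes also occur in Zakharov's work \cite{Z} on the Erd\H os--Ginzburg--Ziv constant of $\Z_p^d$.

Our structure theorem, Theorem~\ref{main}, applies to every sequence in $G$ and every $d$. Some terms are set aside, and it is decided once and for all which of them enter a sum. The other terms are represented, modulo a subgroup, by points of $\Z^m$ with $m\le d$. Then \emph{every} lattice point in the convex hull of the $\ell$-term sums of these points comes from an actual subsequence. For $d\ge1$, only $O(d^3n^{1/(d+1)})$ terms are set aside.

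To state the chief consequence, define the \emph{$\ell$-spread} of a list of real numbers as the difference between its largest and smallest $\ell$-term sums. A \emph{character} is a homomorphism $\chi\colon G\to\R/\Z$. A \emph{lift} of a sequence under $\chi$ assigns to each term $b$ a real number representing $\chi(b)$. The \emph{$\ell$-width} $w_\ell(\gamma)$ is the least $\ell$-spread of a lift of $\gamma$ under a nontrivial character. The sequences of Savchev and Chen satisfy $w_n(\gamma)<1$. Let $\Flt(d)$ be the flatness constant, the supremum of the lattice widths of the convex bodies in $\R^d$ that contain no integer point. Theorems~\ref{width} and~\ref{sharp} give the following, with an absolute constant $C$.

\begin{quote}\em
Let $d\ge1$ and $Cd^3n^{1/(d+1)}\le t<k$. From each $n$-zero-free sequence of length $n+k$ in $G$ one can delete $t$ terms so that the remaining sequence has $n$-width less than $\Flt(d)$. For all large $n$, the exponent $1/(d+1)$ is best possible in $\Z_n$, and so is $\Flt(d)$ for $d\ge2$.
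\end{quote}

Thus the bound $1$ of Savchev and Chen is the first of the flatness constants. It persists, up to $o(k)$ terms, as long as $k/\sqrt n\to\infty$. Between $n^{1/3}$ and $n^{1/2}$ the right bound is $1+2/\sqrt3$, and between $n^{1/(d+1)}$ and $n^{1/d}$ it is $\Flt(d)$. Taking $d=\lceil\log n\rceil$ gives a nontrivial statement for all $k\ge C\log^3n$. For $k\le\frac14\log n$ the width can be within a constant factor of its trivial bound. The range between these two is not settled here. For $k>n/2-1$ in $\Z_n$, the theorem of \cite{SC} remains more precise, since it has no exceptional terms.

Section~\ref{pre} collects the tools. The structure theorem is proved in Section~\ref{mainsec}. Section~\ref{widthsec} contains the bound on the width and the examples showing that it is sharp. Section~\ref{appl} treats incomplete sequences and additive bases.

\section{Preliminaries}\label{pre}

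Let $y_1\le\dots\le y_N$ be real numbers, $0\le\ell\le N$ and $j=\min(\ell,N-\ell)$. The $\ell$-spread of this list equals
\begin{equation}\label{spread}
\sum_{i=1}^{j}(y_{N+1-i}-y_i).
\end{equation}
The summands are nonnegative and nonincreasing, which gives the next lemma.

\begin{lem}\label{spreadlem}
With this notation:

a) if $j'\le j$, the $j'$-spread of a sublist with at least $2j'$ entries is at most the $\ell$-spread of the list;

b) the sum of the diameters of at most $j$ disjoint blocks of entries is at most the $\ell$-spread;

c) for $1\le i\le j$, all but $2i-2$ entries lie in an interval whose length is at most $1/i$ times the $\ell$-spread.
\end{lem}

Call a sequence in $G$ \emph{independent} if no two different subsequences have both the same length and the same sum. Put $M=\lfloor4\log n\rfloor$.

\begin{lem}\label{indep}
An independent sequence has at most $M$ terms. If $e_1\dots e_r$ is a maximal independent subsequence of $\gamma$, then each term of $\gamma$ equals $\sum_j\varepsilon_je_j$ for some $\varepsilon_j\in\{-1,0,1\}$ with $\sum_j\varepsilon_j=1$.
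\end{lem}

\begin{proof}
An independent sequence of length $r$ satisfies $2^r\le n(r+1)\le\frac32n2^{r/2}$. Hence $r\le2\log n+2\le4\log n$.

The second claim is clear for the terms $e_j$. If another term $b$ is appended to $e_1\dots e_r$, two different subsequences with equal lengths and sums appear. Cancel their common terms. By independence, $b$ still occurs in one of them, and we solve for $b$.
\end{proof}

For a compact convex set $K\subset\R^d$ and a linear functional $\theta$, put $\wid(K,\theta)=\max_K\theta-\min_K\theta$. The \emph{lattice width} of $K$ is the minimum of $\wid(K,\theta)$ over the nonzero functionals $\theta$ with integer coefficients. A convex body is \emph{lattice-free} if it is disjoint from $\Z^d$. (Excluding integer points only from the interior gives the same constant $\Flt(d)$, by a slight shrinking.) We use the following known results.

\begin{thm}\label{flat}
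a) $\Flt(1)=1$, $\Flt(2)=1+2/\sqrt3$ \textup{\cite{Hu}}, and $\Flt(d)=O(d^2)$ \textup{\cite{KL}}.

b) $\Flt(d)\le2d$ \textup{\cite[Theorem 1.1]{WX}}, and $\Flt(d)\ge2d-O(\sqrt d)$ \textup{\cite{MSW}}.
\end{thm}

Among the numbered results below, only Theorem~\ref{sharp}~c) depends on part~b). The next construction is the direct sum used by Codenotti and Santos \cite{CS}.

\begin{lem}\label{directsum}
Let $K_1,\dots,K_r$ be lattice-free convex bodies with lattice widths $w_i$ and interior points $c_i$, and let $w=\sum_iw_i$. There is a lattice-free convex body $K$ of lattice width at least $w$ such that
\[
\prod_iK_i\subset K\subset\prod_i\Bigl(c_i+\frac{w}{w_i}(K_i-c_i)\Bigr).
\]
In particular, $\Flt(d+1)\ge\Flt(d)+1$.
\end{lem}

\begin{proof}
Let $\nu_i$ be the gauge of $K_i-c_i$, and define $K$ by $\sum_iw_i\nu_i(x_i-c_i)\le w$. At an integer point each $\nu_i(x_i-c_i)$ exceeds $1$, so $K$ is lattice-free. The inclusions are clear. For every $i$, the body $K$ contains a copy of $(w/w_i)K_i$ parallel to the $i$-th factor. This gives the bound on the lattice width.
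\end{proof}

\section{The main result}\label{mainsec}

A \emph{model of dimension $m$} of a sequence $\beta$ consists of a subgroup $H$ of $G$, an element $g_0\in G/H$, a homomorphism $\varphi\colon\Z^m\to G/H$, and a point $x_b\in\Z^m$ for each term $b$ of $\beta$, such that
\[
b+H=g_0+\varphi(x_b).
\]
For $0\le\ell\le|\beta|$, let $P_\ell=P_\ell(\beta)$ be the convex hull of the $\ell$-term sums of the points $x_b$. Equivalently,
\begin{equation}\label{poly}
P_\ell=\Bigl\{\sum_bc_bx_b:\ 0\le c_b\le1,\ \sum_bc_b=\ell\Bigr\},
\end{equation}
because the polytope of coefficients in (\ref{poly}) has integer vertices. Put
\[
Q_\ell=\{g\in G:\ g+H\in\ell g_0+\varphi(P_\ell\cap\Z^m)\}.
\]
Clearly $\Sigma_\ell(\beta)\subset Q_\ell$. The aim is to obtain an inclusion in the other direction.

A \emph{reduction} of $\gamma$ consists of two disjoint subsequences $\beta$ and $\mu$ of $\gamma$, together with a model of $\beta$, such that
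\begin{equation}\label{sandwich}
\Sigma_\ell(\beta)\ \subset\ Q_\ell\ \subset\ \Sigma_{\ell+|\mu|}(\gamma)-\sigma(\mu)
\qquad\text{for all }0\le\ell\le|\beta|.
\end{equation}
Its \emph{dimension} is that of the model, and its \emph{loss} is $|\gamma|-|\beta|$. Taking $\beta$ and $\mu$ empty, $m=0$ and $H=\{0\}$ gives the \emph{empty reduction}, with loss $|\gamma|$.

The theorem improves when $\gamma$ has many distinct terms. Call a pair $(s,t)$ of positive integers \emph{admissible} for $\gamma$ if $s=1$, or if at least $s$ distinct elements remain whenever at most $t$ terms are deleted from $\gamma$.

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. Let $\gamma$ be a sequence in $G$, let $d\ge0$ be an integer, and let $(s,t)$ be admissible for $\gamma$, with
\begin{equation}\label{tbound}
t\ge C\bigl((d+1)^3(n/s)^{1/(d+1)}+\log^3n\bigr).
\end{equation}
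Then $\gamma$ has a reduction of dimension at most $d$ and loss at most $t$.
\end{thm}

Since $x^3\le6e^x$, we have $\log^3n=O((d+1)^3n^{1/(d+1)})$. So for $s=1$ and $d\ge1$, it is enough that $t$ exceed a suitable absolute multiple of $d^3n^{1/(d+1)}$.

We first construct a reduction of logarithmic dimension, and then lower the dimension step by step. In the first stage, the repeated removal of independent subsequences follows Schoen \cite{Sch}. Correcting a rounding error by reserved terms is familiar from \cite{CFP,CHMZ}. In the second stage, projection along a short lattice vector is borrowed from the theory of lattice-free bodies \cite{KL,NZ}. The point is that both stages can be carried out with the exact inclusions (\ref{sandwich}).

\begin{prop}\label{first}
Every sequence $\gamma$ in $G$ has a reduction of dimension less than $M$ and loss at most $2M^3$.
\end{prop}

\begin{proof}
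Remove from $\gamma$ a maximal independent subsequence $\delta_1$, then a maximal independent subsequence $\delta_2$ of the remainder, and so on, $2M^2$ times. Let $\beta$ be what is left. By Lemma~\ref{indep}, at most $2M^3$ terms are removed. If $\beta$ is empty, use the empty reduction. Otherwise let $e_1\dots e_r$ be a maximal independent subsequence of $\beta$, so that $1\le r\le M$.

Assign $2M$ of the sequences $\delta_i$ to each index $j\le r$, using none of them twice. Let $\delta_i$ be assigned to $j$. The term $e_j$ was present when $\delta_i$ was chosen. By Lemma~\ref{indep}, $\delta_i$ therefore has disjoint subsequences $\delta_i^+$ and $\delta_i^-$ with
\[
\sigma(\delta_i^+)-\sigma(\delta_i^-)=e_j,\qquad|\delta_i^+|-|\delta_i^-|=1.
\]
For each $j$, take $\delta_i^+$ from $M$ of the sequences assigned to $j$, and $\delta_i^-$ from the other $M$. Let $\mu$ be the union of all the subsequences taken. Exchanging $\delta_i^+$ and $\delta_i^-$ for suitable $i$ shows that
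\begin{equation}\label{switch}
\sigma(\mu)+\sum_jy_je_j\in\Sigma_{|\mu|+\sum_jy_j}(\gamma\setminus\beta)
\qquad\text{for all }y\in\Z^r\cap[-M,M]^r.
\end{equation}

For each term $b$ of $\beta$, choose $\varepsilon(b)\in\{-1,0,1\}^r$ with coordinate sum $1$ and $b=\sum_j\varepsilon_j(b)e_j$. Let $x_b\in\Z^{r-1}$ consist of the first $r-1$ coordinates of $\varepsilon(b)$. With $H=\{0\}$, $g_0=e_r$ and $\varphi(x)=\sum_{j<r}x_j(e_j-e_r)$, this is a model of $\beta$.

Let $z\in P_\ell\cap\Z^{r-1}$, and append the coordinate $\ell-\sum_{j<r}z_j$ to get $\hat z\in\Z^r$. By (\ref{poly}), the system of $r$ equations $\sum_bc_b\varepsilon(b)=\hat z$ has a solution with all $c_b\in[0,1]$. At a vertex of the polytope of such solutions, at most $r$ of the $c_b$ are not integers. Fix such a vertex, and let $\alpha$ consist of the terms with $c_b=1$. The vector
\[
y=\hat z-\sum_{b\in\alpha}\varepsilon(b)
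\]
is integral, satisfies $|y_j|\le r\le M$, and has coordinate sum $\ell-|\alpha|$. Append $\alpha$ to the subsequence provided by (\ref{switch}). The result has length $|\mu|+\ell$ and sum
\[
\sigma(\mu)+\sum_j\hat z_je_j=\sigma(\mu)+\ell g_0+\varphi(z).
\]
This proves (\ref{sandwich}).
\end{proof}

\begin{lem}\label{restrict}
Consider a reduction of dimension $m\ge1$ in which the points of all but at most $u$ terms of $\beta$ lie in one affine hyperplane. Then there is a reduction of smaller dimension whose loss is larger by at most $u$.
\end{lem}

\begin{proof}
Delete from $\beta$ the terms whose points lie outside the hyperplane. If nothing remains, use the empty reduction. Otherwise let $x_0$ be a remaining point, and let $V$ be the real span of the vectors $x_b-x_0$ for the remaining terms $b$. Replace $\Z^m$ by $V\cap\Z^m$, each $x_b$ by $x_b-x_0$, and $g_0$ by $g_0+\varphi(x_0)$. The sets $Q_\ell$ can only shrink, so (\ref{sandwich}) holds with the same $\mu$.
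\end{proof}

\begin{prop}\label{step}
Consider a reduction of dimension $m\ge1$. Let $s$ be a positive integer and $u=\lceil3m(n/s)^{1/m}\rceil$. If $(s,(m+1)u)$ is admissible for $\beta$, there is a reduction of smaller dimension whose loss is larger by at most $(m+1)u$.
\end{prop}

\begin{proof}
Select disjoint groups of $m+1$ terms of $\beta$, one after another. Each time, choose unused terms whose points span a simplex of the largest possible volume. If the unused points lie in a hyperplane before $u$ groups have been selected, apply Lemma~\ref{restrict}. So assume that we obtain $u$ full-dimensional simplices $\Delta_1,\dots,\Delta_u$. Let $\omega$ be the union of the $u$ groups.

We claim that
\begin{equation}\label{simplexvol}
m!\,\vol(\Delta_i)\ge\frac{s}{3^m|H|}.
\end{equation}
For $s=1$ this holds because the left side is a positive integer. Let $s>1$. When $\Delta_i$ is chosen, the unused terms include $s$ distinct elements of $G$. Hence there are at least $s/|H|$ distinct unused points. Let $p_0,\dots,p_m$ be the vertices of $\Delta_i$. By maximality, an unused point $p_0+\sum_j\xi_j(p_j-p_0)$ has all $|\xi_j|\le1$. So the unused points lie in $3^m$ integer translates of the half-open parallelepiped spanned by the vectors $p_j-p_0$. Each translate contains exactly $m!\vol(\Delta_i)$ integer points, and (\ref{simplexvol}) follows.

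The convex body $D=\sum_{i=1}^u(\Delta_i-\Delta_i)$ is symmetric about the origin. The Brunn--Minkowski inequality, (\ref{simplexvol}) and $m!\le m^m$ give
\[
\vol(D)^{1/m}\ge\frac{2u}{3m}\Bigl(\frac{s}{|H|}\Bigr)^{1/m}\ge2\Bigl(\frac{n}{|H|}\Bigr)^{1/m}.
\]
The kernel of $\varphi$ has index at most $n/|H|$ in $\Z^m$. By Minkowski's convex body theorem, $D$ contains a nonzero vector $\lambda\in\ker\varphi$. Using barycentric coordinates in the simplices, write
\[
\lambda=\sum_{b\in\omega}c_bx_b,\qquad|c_b|\le1,\qquad\sum_{b\in\omega}c_b=0.
\]
Let $\mu'$ consist of the terms of $\omega$ with $c_b<0$, and put $p=\sum_{b\in\mu'}x_b$. For $0\le\tau\le1$, give the weight $1+\tau c_b$ to each term of $\mu'$, and the weight $\tau c_b$ to each other term of $\omega$. These weights lie in $[0,1]$ and have sum $|\mu'|$. Therefore
\begin{equation}\label{segment}
p+\tau\lambda\in P_{|\mu'|}(\omega)\qquad\text{for }0\le\tau\le1.
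\end{equation}

Let $\lambda_0$ generate $\Z^m\cap\R\lambda$, and let $\pi$ be the projection of $\R^m$ along $\R\lambda$. It maps $\Z^m$ onto $\Z^m/\Z\lambda_0\cong\Z^{m-1}$. Let $H'/H$ be the subgroup of $G/H$ generated by $\varphi(\lambda_0)$. Then $\varphi$ induces a homomorphism $\Z^{m-1}\to G/H'$. Together with the points $\pi(x_b)$ and the image of $g_0$, it forms a model of $\beta'=\beta\setminus\omega$. Denote the sets $Q_\ell$ of this model by $Q'_\ell$.

Let $g\in Q'_\ell$. There is $z\in\Z^m$ with $\pi(z)\in\pi(P_\ell(\beta'))$ such that $g+H$ and $\ell g_0+\varphi(z)$ differ by a multiple of $\varphi(\lambda_0)$. After adding a multiple of $\lambda_0$ to $z$, we have $g+H=\ell g_0+\varphi(z)$. Write $z=y+\tau\lambda$ with $y\in P_\ell(\beta')$ and $\tau\in\R$. Subtracting an integer multiple of $\lambda$ from $z$ does not change $\varphi(z)$, so we may assume that $0\le\tau<1$. Now (\ref{segment}) gives
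\[
p+z\in P_{\ell+|\mu'|}(\beta)\cap\Z^m.
\]
Since $\sigma(\mu')+H=|\mu'|g_0+\varphi(p)$, it follows that $\sigma(\mu')+g\in Q_{\ell+|\mu'|}$. By (\ref{sandwich}),
\[
\sigma(\mu)+\sigma(\mu')+g\in\Sigma_{\ell+|\mu|+|\mu'|}(\gamma).
\]
Hence $\beta'$, $\mu\cup\mu'$ and the new model form a reduction of dimension $m-1$. The loss has increased by $|\omega|=(m+1)u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $N=n/s$. Admissibility implies $N\ge1$. Start with the reduction from Proposition~\ref{first}, and apply Proposition~\ref{step} as long as the dimension exceeds $d$. The step at dimension $m$ costs at most $8m^2N^{1/m}$ terms, and each $m$ occurs at most once.

The function $m^4N^{1/m}$ decreases for $m\le\frac14\ln N$. For larger $m$ we have $N^{1/m}<e^4$. Using $\sum_{m>d}m^{-2}\le2/(d+1)$, we get
\[
2M^3+\sum_{d<m\le M}8m^2N^{1/m}\le16(d+1)^3N^{1/(d+1)}+(2+8e^4)M^3.
\]
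The right side is at most $t$ if $C$ is large. So the loss never exceeds $t$. This also shows that the admissibility required in Proposition~\ref{step} holds at every step.
\end{proof}

For the inverse Erd\H os--Ginzburg--Ziv problem, the two inclusions in (\ref{sandwich}) give a necessary and a sufficient condition of the same form. Put $Q_\ell=\emptyset$ for $\ell\notin[0,|\beta|]$.

\begin{cor}\label{char}
Fix a reduction of $\gamma$ as in Theorem~\ref{main}. For a subsequence $\alpha$ of the at most $t$ terms outside $\beta$, consider the condition $-\sigma(\alpha)\notin Q_{n-|\alpha|}$. If $\gamma$ is $n$-zero-free, the condition holds for $\alpha=\mu$. If it holds for every $\alpha$, then $\gamma$ is $n$-zero-free.
\end{cor}

When $\varphi$ is onto, the condition says that a polytope of dimension at most $d$ misses a coset of $\ker\varphi$. In dimension one this means that an interval lies between two consecutive points of the coset. The two inequalities in the theorem of \cite{SC} express precisely such a condition.

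\section{The width of an $n$-zero-free sequence}\label{widthsec}

\begin{thm}\label{width}
The constant $C$ can be chosen so that the following holds. Let $d\ge1$, and let $(s,t)$ be admissible for $\gamma$ and satisfy \textup{(\ref{tbound})}. Suppose that $\Sigma_\ell(\gamma)\ne G$ and that $k=\min(\ell,|\gamma|-\ell)$ exceeds $t$. Then $t$ terms can be deleted from $\gamma$ so that the remaining sequence has $(k-t)$-width less than $\Flt(d)$.
\end{thm}

For an $n$-zero-free sequence of length $n+k$, take $\ell=n$ and $s=1$. The remaining sequence has length $n+k-t$, so its $(k-t)$-width equals its $n$-width. This is the bound quoted in the introduction. By Lemma~\ref{spreadlem}~c), for each $i\le k-t$ a nontrivial character then maps all but $t+2i$ terms of $\gamma$ into an arc of length less than $\Flt(d)/i$.

\begin{proof}
Let $F=\lceil\Flt(d)\rceil$, so that $F=O(d^2)$. After enlarging $C$, we can apply Theorem~\ref{main} with $t-(2d+1)F$ in place of $t$. Next apply Lemma~\ref{restrict} as long as some hyperplane contains the points of all but at most $2F$ terms. This happens at most $d$ times. We obtain a reduction of dimension $m\le d$ and loss $t_1\le t-F$ with no such hyperplane.

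Put $\ell'=\ell-|\mu|$. Both $\ell'$ and $|\beta|-\ell'$ are at least $k-t_1$, which exceeds $F$. By (\ref{sandwich}) we have $Q_{\ell'}\ne G$. By Lemma~\ref{spreadlem}~a), it suffices to prove that $w_{\ell'}(\beta)<\Flt(d)$.

If $\varphi$ is not onto, some nontrivial character of $G/H$ vanishes on its image. This character is constant on $\beta$, so $w_{\ell'}(\beta)=0$.

Let $\varphi$ be onto. Then $m\ge1$, as otherwise $Q_{\ell'}=H=G$. Since $Q_{\ell'}\ne G$, the polytope $P_{\ell'}$ misses a coset of the full-rank lattice $\Lambda=\ker\varphi$. So does a small closed neighbourhood of $P_{\ell'}$. Hence there is a nonzero linear functional $\theta$ with $\theta(\Lambda)\subset\Z$ and
\[
\wid(P_{\ell'},\theta)<\Flt(m)\le\Flt(d).
\]
The left side is the $\ell'$-spread of the numbers $\theta(x_b)$.

Suppose that $\theta(\Z^m)\subset\Z$. Then these numbers are integers, and their $\ell'$-spread is less than $F$. By Lemma~\ref{spreadlem}~c) with $i=F$, all but $2F-2$ of them are equal. This gives a hyperplane of the excluded kind.

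Therefore $\theta$ induces a nontrivial character of $\Z^m/\Lambda\cong G/H$, and hence of $G$. Up to a common additive constant, the numbers $\theta(x_b)$ form a lift of $\beta$ under this character. The claim follows.
\end{proof}

Conversely, every lattice-free body produces $n$-zero-free sequences of nearly the same width, in all large cyclic groups.

\begin{prop}\label{example}
Let $d\ge2$ and $0<\varepsilon<1/2$. Let $K\subset\R^d$ be a lattice-free convex body of lattice width $w$ such that
\[
c+[-\rho,\rho]^d\subset K\subset c+[-R,R]^d,\qquad\rho>0,\quad R\ge1.
\]
Put $q=\lfloor n^{1/d}\rfloor$, and let $32R^2\le k\le\varepsilon\rho q/(2d)$. Then $\Z_n$ has an $n$-zero-free sequence of length $n+k$ in which every subsequence of length $n+j$, $1\le j\le k$, has $n$-width at least $(1-2\varepsilon)wj/k$.
\end{prop}

\begin{proof}
Since $K$ is lattice-free, $\rho<1/2$. Hence $k<q\le n$.

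Let $v=(1,q,\dots,q^{d-1})/n$ and $L=\Z^d+\Z v$. We identify $\Z_n$ with $L/\Z^d$, which is cyclic of order $n$ and generated by $v$. For $0\le i<d$, put $z_i=(0,\dots,0,1,q,\dots,q^{d-1-i})$, with $i$ zeros. These vectors form a basis of $\Z^d$, and $z_0=nv$. Hence $v_d=v$ and the vectors
\[
v_i=\lfloor n/q^i\rfloor v-z_i=(q^{-i},\dots,q^{-1},0,\dots,0)-\{n/q^i\}v,\qquad1\le i<d,
\]
form a basis of $L$. (The braces denote the fractional part.) Since $q^d\le n$, all coordinates of all $v_i$ lie in $[-1/q,1/q]$.

Put $\eta=d/q$, so that $2\eta\le\varepsilon\rho/k$. For $x=\sum\xi_iv_i$, write $[x]=\sum\lfloor\xi_i\rfloor v_i$. Then $\|x-[x]\|_\infty\le\eta$. Define
\[
A=L\cap k^{-1}K,\qquad K'=k^{-1}\bigl(c+(1-\varepsilon)(K-c)\bigr).
\]
By convexity, $K'+[-2\eta,2\eta]^d\subset k^{-1}K$. Consequently
\begin{equation}\label{near}
[x]+\sum_im_iv_i\in A\qquad\text{if }x\in K',\ m_i\in\Z,\ \sum_i|m_i|\le d.
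\end{equation}
The cells $a+\sum[0,1)v_i$ with $a\in A$ are disjoint, have volume $1/n$, and lie in a cube of side $4R/k$. So $|A|\le n(4R/k)^d\le n/(2k)$.

Form a sequence from $k$ copies of $A$, taken modulo $\Z^d$. At least $n/2$ more terms are needed to reach length $n+k$. By (\ref{near}), $A$ contains three points $a_0$, $a_0+v$, $a_0+2v$. Choose the missing terms among these so that the whole sequence $\gamma$ has sum zero. This is possible because the coefficient of $v$ can take at least $n$ consecutive values.

The complement of an $n$-term zero sum in $\gamma$ would be a $k$-term zero sum. But a sum of $k$ points of $A$ lies in $K$, and hence not in $\Z^d$. So $\gamma$ is $n$-zero-free.

A subsequence of length $n+j$ contains at least $j$ complete copies of $A$. By Lemma~\ref{spreadlem}~b), it suffices to prove the following: if $\chi$ is a nontrivial character of $L/\Z^d$ and $f\colon A\to\R$ represents $\chi$ modulo $1$, then the diameter $\delta$ of $f(A)$ is at least $(1-2\varepsilon)w/k$. As $w/k\le2R/k<1/2$, we may assume that $\delta<1/2$.

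Let $\theta$ be the linear functional for which $\theta(v_i)\in(-1/2,1/2]$ represents $\chi(v_i)$, for all $i$. Then $\theta$ represents $\chi$ on all of $L$. So $\theta$ is nonzero and has integer coefficients. If $a$ and $a+v_i$ lie in $A$, then $f(a+v_i)-f(a)=\theta(v_i)$, because $\delta<1/2$.

Let $x,x'\in K'$ be sufficiently close. By (\ref{near}), $[x]$ and $[x']$ are joined inside $A$ by steps $\pm v_i$. Hence $f([x])-\theta([x])$ is locally constant on $K'$, and therefore constant. It follows that
\[
\wid(K',\theta)\le\delta+2\eta\|\theta\|_1.
\]
The number $W=\wid(K,\theta)$ satisfies $W\ge w$ and $W\ge2\rho\|\theta\|_1$. Thus
\[
\frac{(1-\varepsilon)W}{k}\le\delta+\frac{\eta W}{\rho}\le\delta+\frac{\varepsilon W}{2k},
\]
which gives the required bound on $\delta$.
\end{proof}

For $0\le t<k\le n-2$, let $W(n,k,t)$ be the least number with the following property: from each $n$-zero-free sequence of length $n+k$ in $\Z_n$, one can delete $t$ terms and leave a sequence of $n$-width at most $W(n,k,t)$.

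\begin{thm}\label{sharp}
Let $n\to\infty$.

a) If $d\ge2$ is fixed, $t/n^{1/(d+1)}\to\infty$, $t/k\to0$ and $k/n^{1/d}\to0$, then $W(n,k,t)\to\Flt(d)$.

b) For each $d\ge1$ there is $c_d>0$ such that $W(n,k,t)>\Flt(d)$ for all large $n$ and suitable $k>t\ge c_dn^{1/(d+1)}$.

c) If $k=n^{o(1)}$, $\log k/\log\log n\to\infty$, $t=k^{1-o(1)}$ and $t/k\to0$, then
\[
W(n,k,t)=(2+o(1))\frac{\log n}{\log k}.
\]
\end{thm}

\begin{proof}
a) The upper bound is Theorem~\ref{width}. For the lower bound, apply Proposition~\ref{example} with $j=k-t$, a small fixed $\varepsilon$, and a fixed body whose lattice width is close to $\Flt(d)$.

b) By Lemma~\ref{directsum}, there is a lattice-free body in $\R^{d+1}$ of lattice width $w>\Flt(d)$. Fix $\varepsilon>0$ with $(1-2\varepsilon)(1-\varepsilon)w>\Flt(d)$. Apply Proposition~\ref{example} in dimension $d+1$, with the largest permitted $k$ and with $t=\lfloor\varepsilon k\rfloor$.

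c) Fix a small $\varepsilon>0$, and put $x=\log n/\log k$. Then $x\to\infty$ and $x=k^{o(1)}$. For $d=\lceil(1+\varepsilon)x\rceil$ we have
\[
d^3n^{1/(d+1)}\le k^{1/(1+\varepsilon)+o(1)}=o(t).
\]
Theorems~\ref{width} and~\ref{flat}~b) give $W(n,k,t)\le2d$.

For the lower bound, Theorem~\ref{flat}~b) provides a lattice-free body $K_0$, in some fixed dimension $d_0$, of lattice width at least $(2-\varepsilon)d_0$. Apply Lemma~\ref{directsum} to $r=\lfloor(1-\varepsilon)x/d_0\rfloor$ copies of $K_0$. The resulting body has dimension $d=rd_0$ and lattice width at least $(2-\varepsilon)d$. It lies between concentric cubes as in Proposition~\ref{example}, with $\rho$ independent of $n$ and $R=O(r)=k^{o(1)}$. Also $n^{1/d}\ge k^{1/(1-\varepsilon)}$. So the proposition applies for large $n$, and gives
\[
W(n,k,t)\ge(1-2\varepsilon)(2-\varepsilon)(1-t/k)\,d.
\]
Now let $\varepsilon\to0$.
\end{proof}

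The passage from Theorem~\ref{main} to Theorem~\ref{width} costs only $O(d^3)$ terms. Hence part b) shows that, for $s=1$ and each fixed $d\ge1$, the loss in Theorem~\ref{main} has the optimal order too.

Every sequence of length $n+j$, $j\le n$, has $n$-width at most $j$. When $k$ is logarithmic in $n$, this trivial bound cannot be improved by more than a constant factor. Below, $\|y\|$ is the distance from $y\in\R/\Z$ to zero.

\begin{prop}\label{logexample}
Let $n\ge64$ and $1\le k\le\frac14\log n$. Then $\Z_n$ has an $n$-zero-free sequence of length $n+k$ in which every subsequence of length $n+j$, $1\le j\le k$, has $n$-width at least $j/4$.
\end{prop}

\begin{proof}
Let $A=\{0,1,2,4,\dots,2^J\}$, where $J=\lfloor\log n\rfloor-1$. A nontrivial character has $\|\chi(1)\|\ge1/n$. Since $2^J>n/4$, repeated doubling yields $a\in A$ with $\|\chi(a)\|\ge1/4$. So every lift of $A$ has diameter at least $1/4$.

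The number of $k$-element multisets from $A$ is the coefficient of $X^k$ in $(1-X)^{-|A|}$. Putting $X=1/4$ bounds it by $4^k(4/3)^{\log n+1}<n$. Hence some $g\in\Z_n$ is not a sum of $k$ elements of $A$.

Take $k$ copies of $A$. They have at most $n/2$ terms in all. Complete them with terms $0,1,2$ to a sequence of length $n+k$ and sum $g$. This sequence is $n$-zero-free, and Lemma~\ref{spreadlem}~b) gives the bound on the width.
\end{proof}

\section{Incomplete sequences and additive bases}\label{appl}

A sequence is \emph{incomplete} if its subsequence sums, the empty sum included, do not cover $G$. A sequence with no nonempty zero sum becomes incomplete when any one of its terms is removed. So the next statement covers such sequences as well.

\begin{cor}\label{incomplete}
Let $\gamma$ be incomplete, and let $d,s,t$ be as in Theorem~\ref{width}. After at most $t$ terms are deleted from $\gamma$, the remaining sequence $\beta$ satisfies
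\[
\sum_{b\in\beta}\|\chi(b)\|<\Flt(d)
\]
for some nontrivial character $\chi$.
\end{cor}

\begin{proof}
Put $N=|\gamma|+t+1$, and append $2N$ zeros to $\gamma$. The pair $(s,t)$ remains admissible, and the $N$-term sums do not cover $G$. Apply Theorem~\ref{width} with $\ell=k=N$. After the deletion, pair each remaining term of $\gamma$ with its own appended zero. There are fewer than $k-t$ pairs. In any lift, the pair containing $b$ has diameter at least $\|\chi(b)\|$. Lemma~\ref{spreadlem}~b) completes the proof.
\end{proof}

Suppose that $\gamma$ is nonempty and has no term of multiplicity greater than $h$. We may either delete all of $\gamma$, or take $s=\lceil|\gamma|/(2h)\rceil$ when $t\le|\gamma|/2$. It follows that
\[
O\bigl(d^3(nh/|\gamma|)^{1/(d+1)}+\log^3n\bigr)
\]
deletions suffice in Corollary~\ref{incomplete}. For $d=1$, the smaller of this bound and $|\gamma|$ is $O((nh)^{1/3})$. The classification of incomplete sequences by Nguyen and Vu \cite{NV} has the same conclusion as the case $d=1$. It is restricted to prime $n$ and uses $O((nh)^{6/13}\log^2n)$ deletions.

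When terms may be repeated freely, no exceptional elements remain. For $A\subset G$, let $kA$ be the set of sums of $k$ elements of $A$, not necessarily distinct.

\begin{cor}\label{bases}
Let $A\subset G$ be nonempty, with $kA\ne G$. Let $d\ge1$, and let $t<k$ be an integer with $t\ge Cd^3n^{1/(d+1)}$, where $C$ is a suitable absolute constant. Then a nontrivial character maps $A$ into an arc of length less than $\Flt(d)/(k-t)$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{width} with $s=1$ and $\ell=k$ to the sequence formed by $2k$ copies of $A$. At least $k-t$ complete copies survive the deletion. By Lemma~\ref{spreadlem}~b), one of them has a lift of diameter less than $\Flt(d)/(k-t)$.
\end{proof}

The sets $A$ in the proof of Proposition~\ref{example} show that Corollary~\ref{bases} is asymptotically sharp in $\Z_n$ whenever $d\ge2$ is fixed, $k/n^{1/(d+1)}\to\infty$ and $k/n^{1/d}\to0$.

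\end{document}
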